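\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\M}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}

\begin{document}

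\title{A shorter proof of the spread theorem for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness, Guralnick and Harper proved that a finite group has spread at least two precisely when all of its proper quotients are cyclic. They reduced the problem to almost simple groups and then settled the groups with exceptional socle, the other almost simple groups having been treated earlier. We give shorter proofs of both steps. Our reduction uses only the statement of the almost simple case, and needs no information on the elements that occur in its proof. For the exceptional groups, an averaging argument produces an element with few maximal overgroups. It replaces Shintani descent and, outside six small groups, the determination of those overgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper concerns two measures of how generating pairs are distributed in a finite group.

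\begin{defn*}
Let $G$ be a finite group and let $k$ be a positive integer.
\begin{itemize}
\item[(i)] We write $s(G)\geq k$ if, whenever $x_1,\dots,x_k\in G$ are nontrivial, some $y\in G$ satisfies $G=\la x_i,y\ra$ for every $i$.
\item[(ii)] We write $u(G)\geq k$ if $y$ can always be found in one fixed conjugacy class.
\end{itemize}
The resulting invariants $s(G),u(G)\in\{0,1,\dots,\infty\}$ are the \emph{spread} and the \emph{uniform spread} of $G$.
\end{defn*}

Spread goes back to Brenner and Wiegold \cite{BW}, who determined it for soluble groups. For a nonabelian simple group $G$, Guralnick and Kantor \cite{GK} obtained $u(G)\geq 1$, and Breuer, Guralnick and Kantor \cite{BGK} improved this to $u(G)\geq 2$.

If $s(G)\geq 1$ and $N$ is a nontrivial normal subgroup, then taking $x_1\in N$ shows that $G/N$ is cyclic. The converse was conjectured in \cite{BGK}, and Burness, Guralnick and Harper \cite[Theorem~1]{BGH} proved it in the following strong form. Our purpose is to give a simpler proof.

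\begin{theorem}\label{t:main}
A finite group $G$ satisfies $s(G)\geq 2$ if and only if $G/N$ is cyclic for every nontrivial normal subgroup $N$.
\end{theorem}

We keep the two-step plan of \cite{BGH}. The first step is a reduction to almost simple groups.

\begin{theorem}\label{t:red}
Let $G$ be a finite group with a unique minimal normal subgroup $N=T_1\times\cdots\times T_k$, where $k\geq 2$ and the $T_i$ are nonabelian simple groups. Assume that $G/N$ is cyclic, and put $A=N_G(T_1)/C_G(T_1)$. If $u(A)\geq 2$ or $A=\Sym_6$, then $s(G)\geq 2$.
\end{theorem}

The reduction in \cite{BGH} requires more than the bound $u(A)\geq 2$. The class realising this bound must satisfy additional conditions, which are verified by going back through the proofs for every family of almost simple groups (see \cite[Section~2.1]{BGH}). Theorem~\ref{t:red} makes this unnecessary.

Now let $A$ be an almost simple group with socle $T$ such that $A/T$ is cyclic. The following results predate \cite{BGH}, and we quote them just as that paper does. We have $s(\Sym_6)=2$ by \cite[Theorem~2]{BH}. If $A\neq\Sym_6$, then $u(A)\geq 2$ in each of these cases:
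\begin{itemize}
\item[(a)] $A=T$, or $T$ is sporadic \cite[Theorem~1.2 and Table~9]{BGK};
\item[(b)] $T$ is alternating \cite[Lemma~6.5]{BGK}, \cite[Theorem~4.4]{BH};
\item[(c)] $T$ is classical \cite{BG,H17,H21}.
\end{itemize}
We count $\Alt_6\cong\LL_2(9)$, $G_2(2)'\cong\UU_3(3)$ and ${}^2G_2(3)'\cong\LL_2(8)$ as classical groups. The second step deals with the socles that are left.

\begin{theorem}\label{t:exc}
If $A$ is almost simple, its socle $T$ is an exceptional group of Lie type, and $A/T$ is cyclic, then $u(A)\geq 2$.
\end{theorem}

The proof of Theorem~\ref{t:exc} fills Sections 3--9 of \cite{BGH}. There, for each type of outer automorphism $g$, an element of $Tg$ is constructed, usually by Shintani descent, and its maximal overgroups are analysed. We use instead the classical fact that the elements of $Tg$ fix one point on average in any action of $A$ in which $T$ is transitive. Thus, if $A$ has $n$ classes of core-free maximal subgroups, then some element of $Tg$ lies in at most $n$ maximal subgroups. This does not depend on the nature of $g$, and the standard fixed point ratio bounds of \cite{LLS} then suffice. Random elements of a coset were studied by Fulman, Garzoni and Guralnick \cite{FGG}, who proved asymptotic generation results for all groups of Lie type.

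For $F_4(q)$ and $E_6^{\pm}(q)$ we take a crude bound on $n$ from Craven's tables \cite{Craven}, which appeared after \cite{BGH}. For $E_7(q)$ and $E_8(q)$ we do not need a complete list of maximal subgroups, since we average over a large part of the coset which avoids the undetermined ones. We make no new computer calculations, although some of the quoted results rest on computation, and many rest on the classification of finite simple groups. We do not reprove the separate classification of the groups with $u(G)\leq 1$ in \cite[Theorem~3]{BGH}.

\subsection*{Notation}
Groups act on the right, and a group with trivial centre is identified with its group of inner automorphisms. Names of simple groups follow \cite{BGH}, and group structures are written as in \cite{Atlas}. We write $\Phi_d$ for the $d$-th cyclotomic polynomial.

\section{The reduction}\label{s:red}

Here we prove Theorem~\ref{t:red} and deduce Theorem~\ref{t:main} from Theorem~\ref{t:exc}. Three ingredients come from \cite[Section~2]{BGH}: the induction on $k$, the role of diagonal subgroups, and the idea of conjugating in a single coordinate. The main differences lie in the case $k=2$.

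\subsection{Preliminaries}

The first lemma is essentially contained in \cite{BW}.

\begin{lem}\label{l:sol}
Suppose that all proper quotients of $G$ are cyclic. Then either $s(G)\geq 2$, or $G$ has a unique minimal normal subgroup and this subgroup is nonabelian.
\end{lem}

\begin{proof}
We may assume that $G$ is not cyclic. If $G$ has three cyclic maximal subgroups with trivial pairwise intersections, then $s(G)\geq2$, since one of them misses any two given nontrivial elements. This applies if $G$ is abelian, for then $G\cong C_p\times C_p$.

If $G$ is nonabelian, then $N=G'$ is its unique minimal normal subgroup. Suppose $N$ is abelian and write $G=N\la y\ra$. Every overgroup of $\la y\ra$ meets $N$ in a normal subgroup of $G$, so $\la y\ra$ is maximal and core-free. It therefore has at least three conjugates. Any two of them meet in a central subgroup, which must be trivial.
\end{proof}

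\begin{defn}
Let $L$ be a finite group whose unique minimal normal subgroup $X$ is nonabelian, with $L/X$ cyclic. A \emph{partner} for $\alpha,\beta\in L$ is an element $y$ such that
\[
L=\la\alpha,y\ra=\la\beta,y\ra=X\la y\ra .
\]
\end{defn}

If $y$ is a partner, then so is each generator of each cyclic subgroup containing $y$. Hence we may take $y$ in any prescribed generating coset of $X$, and \emph{we always choose partners so that $\la y\ra$ is a maximal cyclic subgroup of $L$}. This has two consequences.
\begin{itemize}
\item[(M1)] Every prime divisor of $|C_L(y)|$ divides $|y|$.
\item[(M2)] For a prime $r$, every $r$-th root of $y$ in $L$ lies in $\la y\ra$. So there is at most one such root, and there is none if $r$ divides $|y|$.
\end{itemize}

We will quote three general results.

\begin{thm}\label{t:quoted}
Let $T$ be a nonabelian finite simple group and put $\Gamma=\Aut(T)$.
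\begin{itemize}
\item[(i)] Each coset of $T$ in $\Gamma$ contains two elements of different orders.
\item[(ii)] Suppose $T\neq\Alt_5,\Alt_6,\LL_2(7)$ and let $g,h\in\Gamma$. Then more than $7/10$ of the pairs in $Tg\times Th$ generate $\la T,g,h\ra$.
\item[(iii)] The group $\Gamma$ has at most $|\Gamma|^{1/2}$ conjugacy classes.
\end{itemize}
\end{thm}

Part (i) is due to Lucchini and Menegazzo \cite[Section~2]{LM}. Part (ii) is contained in \cite[Theorem~1.1 and Table~1]{MQR}, since by Gasch\"utz \cite{Gas} the proportion depends only on the group $\la T,g,h\ra$. Part (iii) holds for every finite group with trivial Fitting subgroup \cite{GR}.

\begin{lem}\label{l:inv}
If $T\neq\Alt_5,\Alt_6,\LL_2(7)$, then the equation $\theta^2=1$ has at most $|T|/5$ solutions in $\Gamma=\Aut(T)$.
\end{lem}

\begin{proof}
By the Frobenius--Schur formula, the number of solutions is at most the sum of the irreducible character degrees of $\Gamma$. By Cauchy--Schwarz and Theorem~\ref{t:quoted}(iii), this sum is at most $|\Gamma|^{3/4}$. So we are done if $625|\Out(T)|^3\leq|T|$, which by the order formulae holds unless $T$ is $\LL_2(q)$, $\Alt_7$, $\LL_3(4)$ or $\UU_3(5)$. In the last three cases there are $232$, $1964$ and $3676$ solutions, respectively. For $\LL_2(q)$ there are at most $q^2+1$ solutions in $\mathrm{PGL}_2(q)$, and a further $q^{1/2}(q+1)$ if $q$ is a square. This is small enough for $q=8$ and for $q\geq11$.
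\end{proof}

The proof of the next lemma adapts the use of two Zsigmondy primes by Guralnick, Malle and Tiep \cite[Section~7]{GMT}.

\begin{lem}\label{l:class}
Let $T$ be a nonabelian finite simple group with $|\Out(T)|$ even, and let $1\neq a\in\Aut(T)$. Then some prime divides $|a^T|$ but not $|\Out(T)|$.
\end{lem}

\begin{proof}
Call a prime \emph{large} if it does not divide $|\Out(T)|$. We may assume that $a$ has prime order. Suppose that no large prime divides $|a^T|$.

If $\Out(T)$ is a $2$-group, then $|a^T|$ is a power of $2$. By Burnside's theorem $a\notin T$, so $a$ is an involution. Then $\la T,a\ra=C_{\la T,a\ra}(a)P$ for a Sylow $2$-subgroup $P$ containing $a$. Thus $P$ contains the normal closure of $a$, which is absurd.

Hence $T$ is of Lie type over $\mathbb{F}_q$, where $q=p^f$, and it is not a Suzuki or Ree group. Moreover $f\geq3$, unless $T$ is $\LL_n^{\pm}(q)$ with $n\geq3$, $\POm_8^+(q)$, ${}^3D_4(q)$ or $E_6^{\pm}(q)$. We may discard $\LL_3(4)$ and $\Omega_8^+(2)$, in which every maximal subgroup has index divisible by $5$ or $7$ \cite{Atlas}.

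Let $i$ be as in Table~\ref{tab:class}. Zsigmondy's theorem \cite{Zs} gives a prime $\ell$ modulo which $p$ has order $fi$. This prime is large, so it divides $|C_T(a)|$. It does not divide the order of a proper parabolic subgroup or of the centraliser of a field automorphism, so $a$ is neither unipotent nor a field automorphism. The centralisers of the other automorphisms of prime order are described in \cite[Chapter~4]{GLS} (see also \cite[Chapter~3]{BGi}). Up to factors involving no large primes, those of order divisible by $\ell$ lie in the subgroups in the third column of the table, and each of these has index divisible by the number $D$ in the last column.

We have $D=\pm\Phi_j(q)$ for some $j$, and a prime modulo which $p$ has order $fj$ is a large prime divisor of $D$. The only groups still under consideration for which this can fail are those with $q=64$ and $j=1$, the group $\LL_3(8)$, and the groups $\LL_3^{\pm}(p)$ with $p\geq5$. In these cases the table shows that $|a^T|$ is divisible by the large prime $7$, $7$ and $p$, respectively. We have a contradiction in every case.
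\end{proof}

\begin{table}[ht]
\caption{The centralisers in the proof of Lemma~\ref{l:class}}\label{tab:class}
\small
\[
\begin{array}{llll}\hline
T & i & \text{Type of an overgroup of $C_T(a)$} & D\\ \hline
\LL_n(q) & n & \GL_m(q^{n/m})\ (m<n),\ \UU_n(q^{1/2})\ (n\text{ odd}), & \Phi_{n-1}(q)\\
 & & \Sp_n(q),\ \OO_n^-(q)\ (n\geq4\text{ even}) & \\
\UU_n(q),\ n\text{ odd} & 2n & \GU_m(q^{n/m})\ (m<n) & \Phi_{n-1}(-q)\\
\UU_n(q),\ n\text{ even} & 2n-2 & \GU_1(q)\times\GU_{n-1}(q) & \Phi_n(-q)\\
\mathrm{PSp}_{2n}(q) & 2n & \GU_m(q^{n/m}),\ \Sp_n(q^2),\ {}^2B_2(q)\ (n=2) & q-1\\
\Omega_{2n+1}(q) & 2n & \OO_{2n}^-(q) & q-1\\
\POm_{2n}^-(q) & 2n & \GU_m(q^{n/m}),\ \OO_n^-(q^2) & q-1\\
\POm_{2n}^+(q),\ n\geq5 & 2n-2 & \OO_2^-(q)\times\OO_{2n-2}^-(q),\ \OO_{2n-1}(q),\ \GU_n(q),\ \OO_n(q^2) & q-1\\
\POm_8^+(q) & 6 & \GU_4(q),\ \OO_7(q),\ G_2(q),\ \UU_3(q) & q^2+1\\
G_2(q) & 6 & \UU_3(q),\ {}^2G_2(q) & q-1\\
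{}^3D_4(q) & 12 & \text{torus} & \Phi_6(q)\\
F_4(q) & 12 & \text{torus},\ {}^2F_4(q) & q-1\\
E_6(q) & 9 & \LL_3(q^3),\ {}^2E_6(q^{1/2}) & \Phi_{12}(q)\\
{}^2E_6(q) & 18 & \UU_3(q^3) & \Phi_{12}(q)\\
E_7(q) & 18 & {}^2E_6(q)\times(q+1) & q-1\\
E_8(q) & 30 & \text{torus} & q-1\\ \hline
\end{array}
\]
\end{table}

\subsection{The main reduction theorem}\label{ss:main}

Let $G$, $N$ and $A$ be as in Theorem~\ref{t:red}, put $T=T_1$ and write $G=N\la x\ra$. Index the simple factors by $\mathbb{Z}/k\mathbb{Z}$ so that $T_i^x=T_{i-1}$. Write $k=rm$ with $r$ prime, and for $1\leq i\leq r$ let $X_i$ be the product of the $T_j$ with $j\equiv i\pmod r$. We identify $X_i$ with $X=X_1$ by means of $x^{i-1}$.

Let $y_0$ be the automorphism of $X$ induced by $x^r$ and put $L=\la X,y_0\ra$. This is a group of the same kind as $G$, with $m$ simple factors and the same associated group $A$. We have
\[
N=X^r,\qquad G\leq L\wr\la\sigma\ra,\qquad x=(y_0,1,\dots,1)\sigma,
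\]
where $(g_1,\dots,g_r)^\sigma=(g_2,\dots,g_r,g_1)$. The coordinates of an element of $G\cap L^r=N\la x^r\ra$ all lie in one coset of $X$. For $y\in Xy_0$, define
\[
w_y=(y,1,\dots,1)\sigma\in Nx .
\]

\begin{lem}\label{l:crit}
Let $c=(c_1,\dots,c_r)\in G\cap L^r$ and $y\in Xy_0$. Suppose that $L=\la c_1,\dots,c_r,y\ra$ and $G\neq\la c,w_y\ra$. Then $r$ does not divide $m$, and there exists $\varphi\in\Aut(X)$ with
\[
\varphi^r=y\quad\text{and}\quad c_{i+1}=c_i^{\varphi}\quad(1\leq i<r).
\]
\end{lem}

\begin{proof}
Put $H=\la c,w_y\ra$ and $J=H\cap N$. The group $H\cap L^r$ contains $w_y^r=(y,\dots,y)$ and the $\la w_y\ra$-conjugates of $c$, so it projects onto $L$ in each coordinate. Its derived subgroup lies in $J$, so $J$ projects onto each $X_i$.

By Scott's lemma on subdirect products \cite[p.~328]{Scott}, $J$ is a direct product of full diagonal subgroups over the parts of a partition of $\{T_1,\dots,T_k\}$. The partition is $w_y$-invariant, so its parts correspond to the cosets of a subgroup $U$ of $\mathbb{Z}/k\mathbb{Z}$. We have $U\neq0$ since $H\neq G$, and $U\cap r\mathbb{Z}/k\mathbb{Z}=0$ since $J$ projects onto $X_1$. Therefore $|U|=r$, the prime $r$ does not divide $m$, and $|J|=|X|$. Thus
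\[
J=\{(z,z^{\varphi_1},\dots,z^{\varphi_{r-1}}):z\in X\}
\]
for some $\varphi_i\in\Aut(X)$. Put $\varphi=\varphi_1$. The equation $J^{w_y}=J$ gives $\varphi_i=\varphi^i$ and $\varphi^r=y$, and then $J^c=J$ gives $c_{i+1}=c_i^\varphi$.
\end{proof}

Note that $\varphi$ centralises $y$. We will often use the fact that an automorphism of $X$ is determined by its action on a generating set of $L$.

For the rest of Section~\ref{s:red} we assume the following, which the induction will supply.
\begin{itemize}
\item[(H)] Any two nontrivial elements of $L$ have a partner, except possibly when $L=\Sym_6$ and both elements are odd involutions.
\end{itemize}
Partners in $L$ will be taken in $Xy_0$.

We seek a partner for two nontrivial elements $a,b\in G$. We may assume that they have prime order, and we may conjugate them simultaneously. After passing to a suitable power, each has one of the forms
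\[
\text{type I: } a=(a_1,\dots,a_r),\qquad\qquad\text{type II: } a=(a_1,\dots,a_r)\sigma .
\]
Conjugation by $(t_1,\dots,t_r)\in N$ replaces $a_i$ by $a_i^{t_i}$ in type I, and by $t_i^{-1}a_it_{i-1}$ in type II, with subscripts read modulo $r$. If $a$ has type II, then we apply Lemma~\ref{l:crit} to
\[
aw_y^{-1}=(a_1y^{-1},a_2,\dots,a_r).
\]
Call the pair $a,b$ \emph{special} if $L=\Sym_6$ and both elements have type I with odd coordinates. Special pairs are postponed to Section~\ref{ss:s6}.

\begin{lem}\label{l:easy}
Suppose $a$ and $b$ have type I. If $r$ divides $m$, or if there is no $i$ such that $a_i$ and $b_i$ are both nontrivial, then $a,b$ have a partner.
\end{lem}

\begin{proof}
Choose nontrivial coordinates $a_i$ and $b_j$. In the first case $m\geq2$. In the second case each of $a$ and $b$ has a trivial coordinate, so $a_i,b_j\in X$. Either way, (H) provides a partner $y$ for $a_i,b_j$, and the conclusion of Lemma~\ref{l:crit} is impossible for $c=a$ and for $c=b$. So $w_y$ is a partner for $a,b$.
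\end{proof}

We first treat $k=2$. Here $X=T$ and $L=A$. For $t\in T$ we abbreviate $a^{(1,t)}$ to $a[t]$.

\begin{lem}\label{l:bad}
Let $k=2$ and let $b$ have type I. Suppose that $y\in Ty_0$ generates a maximal cyclic subgroup of $A$ and that $A=\la b_1,y\ra$. Put
\[
B=\{z\in C_T(y):G\neq\la b[z],w_y\ra\}.
\]
\begin{itemize}
\item[(i)] The set $C_T(y)\setminus B$ is nonempty, and it has at least two elements if $|y|$ is odd.
\item[(ii)] All elements of $B\cap\la y\ra$ have the same square.
\end{itemize}
\end{lem}

\begin{proof}
By Theorem~\ref{t:quoted}(i), the coset $Ty$ is not a single $T$-class, so $C_T(y)\neq1$. We may therefore assume that $B$ contains an element $z_0$. By Lemma~\ref{l:crit}, we have $b_2^{z_0}=b_1^\varphi$ with $\varphi^2=y$. If also $z_0z\in B$, then the corresponding square root of $y$ agrees with $\varphi z$ on $b_1$ and on $y$, so it equals $\varphi z$. Hence $B\subseteq z_0I$, where
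\[
I=\{z\in C_T(y):(\varphi z)^2=y\}=\{z\in C_T(y):z^\varphi=z^{-1}\}.
\]
Since $\varphi$ centralises $y$, we obtain (ii) by taking $z_0\in B\cap\la y\ra$.

Suppose that $I=C_T(y)$. Then every element of $y^T$ has $|C_T(y)|$ square roots in $T\varphi$, so these roots fill the coset $T\varphi$. If $|y|$ is even, then they all have order $2|y|$. If $|y|$ is odd, then by (M2) they all have order $|y|$ when $\varphi\in A$, and they all have order $2|y|$ when $\varphi\notin A$. This contradicts Theorem~\ref{t:quoted}(i), so $I\neq C_T(y)$.

Finally, the complement of $I$ is closed under inversion, and if $|y|$ is odd then $C_T(y)$ has odd order by (M1). This proves (i).
\end{proof}

\begin{prop}\label{p:two}
If $k=2$ and the pair $a,b$ is not special, then it has a partner.
\end{prop}

\begin{proof}
There are three cases.

\medskip\noindent\emph{Case 1. Both elements have type I.}\smallskip

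By Lemma~\ref{l:easy}, and after conjugating by $x$ if necessary, we may assume that $a_1,b_1\neq1$. Let $y$ be a partner for $a_1,b_1$.

If $|\Out(T)|$ is odd, then every square root of $y$ in $\Aut(T)$ lies in $A$, so by (M2) there is at most one. By Lemma~\ref{l:crit}, the elements $t$ with $G\neq\la a[t],w_y\ra$ then lie in one coset of a proper subgroup of $T$, and the same holds for $b$. Two such cosets cannot cover $T$. So we may assume that $|\Out(T)|$ is even.

Put $Z=\la y\ra\cap T$. By Lemma~\ref{l:bad}(ii), each of $a$ and $b$ rules out at most $\gcd(2,|Z|)$ elements of $Z$. So we are done unless $|Z|$ divides $4$. In that case $|y|$ divides $4|A:T|$, so by (M1) every prime divisor of the order of $C=C_{\Aut(T)}(y)$ divides $|\Out(T)|$.

We claim that $a_2^T\not\subseteq a_1^C$. Otherwise $a_2\neq1$, and the stabiliser in $C$ of the class $a_2^T$ is transitive on it. Then $|a_2^T|$ divides $|C|$, contrary to Lemma~\ref{l:class}. So after conjugating by some $(1,t)$ we have $a_2\notin a_1^C$. Lemma~\ref{l:crit} now gives $G=\la a[z],w_y\ra$ for every $z\in C_T(y)$, and Lemma~\ref{l:bad}(i) provides such a $z$ with $G=\la b[z],w_y\ra$.

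\medskip

In the other two cases we may take $a$ of type II. Then $a$ is an involution, so $a=(h^{-1},h)\sigma$ for some $h\in A$, and passing to $a[t]$ replaces $h$ by $t^{-1}h$. We have
\[
aw_y^{-1}=(g,h),\qquad\text{where } g=(yh)^{-1}.
\]
Since $Tg=Th$, the generator $Ty$ of $A/T$ is a square, so $|A:T|$ is odd.

Suppose that $A=\la g,h\ra$ but $G\neq\la a,w_y\ra$. Lemma~\ref{l:crit} gives $\varphi$ with $\varphi^2=y$ and $g^\varphi=h$, and then $h^\varphi=g^y=hgh^{-1}$. It follows that
\begin{equation}\label{e:swap}
\text{$\theta=\varphi h$ satisfies $\theta^2=1$, \ $g^\theta=h$ \ and \ $y^\theta=y^h$.}
\end{equation}

\medskip\noindent\emph{Case 2. The element $a$ has type II and $b$ has type I.}\smallskip

We may assume that $b_1\neq1$. Fix an involution $n\in T$ and let $y$ be a partner for $n,b_1$. The subgroup $\la y,y^n\ra$ has index at most $2$ in $\la y,n\ra=A$, so it contains $T$ and therefore equals $A$. After conjugating by some $(1,t)$, the second coordinate of $a$ is $y^sn$ for an integer $s$.

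Let $z\in C_T(y)$. The second coordinate of $a[z]$ is $h=z^{-1}y^sn$. Here $y^h=y^n$, so $A=\la y,h\ra$. If $G\neq\la a[z],w_y\ra$, then the automorphism $\theta$ in \eqref{e:swap} interchanges $y$ and $y^n$. Thus $\theta=n$, and $\varphi=y^{-s}z$ is a square root of $y$ in $A$. By (M2) this happens for at most one $z$, and for none if $|y|$ is even. By Lemma~\ref{l:bad}(i), some $z$ is suitable for both $a$ and $b$.

\medskip\noindent\emph{Case 3. Both elements have type II.}\smallskip

Assume first that $T\neq\Alt_5,\Alt_6,\LL_2(7)$. Choose $t\in T$ and $y\in Ty_0$ independently and uniformly at random. The pair $(g,h)$ belonging to $a[t]$ is then uniformly distributed on a product of two cosets of $T$. By Theorem~\ref{t:quoted}(ii), it generates $A$ with probability greater than $7/10$. By Lemma~\ref{l:inv}, the probability that $h=g^\theta$ for some $\theta$ with $\theta^2=1$ is at most $1/5$. In view of \eqref{e:swap}, we have $G=\la a[t],w_y\ra$ with probability greater than $1/2$. The same is true of $b$, so some choice works for both.

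For the three excluded groups we have $A=T$, as $|A:T|$ is odd. The second coordinates of $a[t]$ and $b[t]$ are $h$ and $h\delta$, where $\delta\in T$ is fixed and $h\in T$ is at our disposal. If $\delta$ is a product of two involutions, then we make $h$ and $h\delta$ involutions and let $y$ be a partner for them. As $T$ is not generated by two involutions, \eqref{e:swap} cannot hold for either element.

The only other possibility is that $T=\LL_2(7)$ and $|\delta|=7$. Take $h=\delta$, and choose $y$ outside the unique maximal overgroup of $\delta$. Lifting to $\mathrm{SL}_2(7)$ with $\delta$ unipotent, the traces of the elements $y\delta^i$ run through $\mathbb{F}_7$, so only two of these elements have order $7$ in $T$. Replacing $y$ by some $y\delta^i$, we may assume that neither $y\delta$ nor $y\delta^2$ has order $7$. Again \eqref{e:swap} fails for both elements.
\end{proof}

\begin{prop}\label{p:odd}
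If $r$ is odd and the pair $a,b$ is not special, then it has a partner.
\end{prop}

\begin{proof}
By Lemma~\ref{l:easy}, after conjugating by a power of $x$ we may assume that each element of type I in the pair has nontrivial second coordinate. Conjugation by $(t,1,\dots,1)$ leaves these coordinates alone and multiplies the second coordinate of an element of type II by $t$. So we can make the latter coordinates nontrivial as well, and of order greater than $2$ if $L=\Sym_6$. Now (H) gives a partner $y$ for $a_2,b_2$.

Conjugate the pair by $(1,1,t,1,\dots,1)$, where $t\in X$ is uniformly random. This does not change $a_2$ or $b_2$. By symmetry, it is enough to show that the conjugate of $a$ fails to generate $G$ with $w_y$ with probability less than $1/2$. In the event of failure, let $\varphi$ be as in Lemma~\ref{l:crit}.

If $a$ has type I, then $\varphi^{-1}$ maps $a_2$ to $a_1$ and fixes $y$, so $\varphi$ does not depend on $t$. The condition $a_3^t=a_2^\varphi$ confines $t$ to one coset of a proper subgroup of the perfect group $X$, so it holds with probability at most $1/3$.

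Suppose $a$ has type II and put $C=C_{\Aut(X)}(y)$. This group centralises $L/X$, so $\gamma\mapsto a_2^\gamma$ is an injection from $C$ to $Xa_2$. The coset $Xa_2$ contains a power of $y$, which is not in the image as $L$ is not cyclic. Hence $|C|<|X|$.

At most half of the elements of $C$ are $r$-th roots of $y$. Indeed, the map $\gamma\mapsto\gamma^{-1}$ (if $y^2\neq1$) or $\gamma\mapsto\gamma y$ (if $y^2=1$) sends roots to nonroots. Failure requires $t^{-1}a_3=a_2^\varphi$ for a root $\varphi$, so it occurs for fewer than $|X|/2$ values of $t$.
\end{proof}

\subsection{The special case $A=\Sym_6$}\label{ss:s6}

\begin{prop}\label{p:s6}
Every special pair has a partner.
\end{prop}

\begin{proof}
All coordinates of $a$ and $b$ are odd involutions, and each has $15$ conjugates under $T=\Alt_6$. By conjugating in the second coordinate, we may assume that the even permutations $a_1a_2$ and $b_1b_2$ are nontrivial. Let $y$ be a partner for them, so $L=\la a_1,a_2,y\ra=\la b_1,b_2,y\ra$.

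Since $\Out(T)=C_2\times C_2$ and $y\notin T$, there is no square root of $y$ in $\Aut(T)$. So Lemma~\ref{l:crit} settles the case $r=2$. If $r$ is odd, then every $r$-th root $\varphi$ of $y$ lies in $Ty$, so by (M2) there is at most one. Conjugate in the third coordinate by an element $t\in T$ with $a_3^t\neq a_2^\varphi$ and $b_3^t\neq b_2^\varphi$, and apply Lemma~\ref{l:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:red}]
We first check that (H) holds for $L=A$. If $u(A)\geq2$, then the elements of the relevant class generate $A$ modulo $T$, since one of them generates $A$ with an element of $T$. So they provide partners. In $\Sym_6$, each nontrivial element other than an odd involution has a nontrivial even power, and we apply $s(\Sym_6)=2$ with this power in its place.

We now show by induction on $k\geq2$ that any two nontrivial elements of $G$ have a partner. Hypothesis (H) holds for every choice of $r$, by induction if $m\geq2$. If $k$ has an odd prime divisor, then we take this as $r$ and apply Propositions~\ref{p:odd} and~\ref{p:s6}. If $k=2$, then we apply Propositions~\ref{p:two} and~\ref{p:s6}. Otherwise $4$ divides $k$ and we take $r=2$. Every element of prime order then has type I, and Lemma~\ref{l:easy} applies.
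\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, assuming Theorem~\ref{t:exc}]
Necessity was noted in Section~\ref{s:intro}. For sufficiency, Lemma~\ref{l:sol} allows us to assume that $G$ has a unique minimal normal subgroup $T^k$, with $T$ nonabelian and simple. The associated almost simple group $A$ is cyclic modulo $T$. By Theorem~\ref{t:exc} and the results (a)--(c) of Section~\ref{s:intro}, either $u(A)\geq2$, or $A=\Sym_6$ and $s(A)=2$. This settles $k=1$, and Theorem~\ref{t:red} settles $k\geq2$.
\end{proof}

\section{Preliminaries on exceptional groups}\label{s:prelim}

From now on, $A=\la T,g\ra$ is almost simple and its socle $T$ is an exceptional group of Lie type over $\mathbb{F}_q$, where $q=p^f$. By \cite{BGK} we may assume that $A\neq T$. Let $\omega$ be the number of prime divisors of $f$, and let $\M$ be the set of maximal subgroups of $A$ not containing $T$. Every maximal overgroup of an element $x\in Tg$ belongs to $\M$, and we write $\M(x)$ for the set of these overgroups.

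\subsection{Subgroup structure}

The members of $\M$ are known up to conjugacy unless $T$ is $E_7(q)$ or $E_8(q)$. They are listed in \cite[Chapter~8]{BHR} for ${}^2B_2(q)$, ${}^2G_2(q)$, $G_2(q)$ and ${}^3D_4(q)$, in \cite{Malle} for ${}^2F_4(q)'$ (with a correction for $q=8$ in \cite{Craven}), and in \cite{Craven} for $F_4(q)$ and $E_6^\pm(q)$. For these groups we put $\mathcal{U}=\emptyset$.

For the other two families we use \cite[Theorem~8]{LS03}, with the constant for $E_8$ taken from \cite{Law} and one further class of subgroups from \cite{CST}.

\begin{thm}\label{t:LS}
Let $T=E_7(q)$ or $E_8(q)$. Each member of $\M$ either arises from a positive-dimensional subgroup of the ambient algebraic group, or is a subfield subgroup, an exotic local subgroup or the Borovik subgroup, or belongs to a set $\mathcal{U}$ of almost simple groups. The socle $S$ of a member of $\mathcal{U}$ satisfies one of the following.
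\begin{itemize}
\item[(i)] $S$ is not of Lie type in characteristic $p$, and it occurs in \cite[Tables~10.1--10.4]{LS99}. In particular, if $S$ has an element of order $\ell^a$ with $\ell\geq29$ prime, then $\ell^a\leq37$ for $E_7(q)$, and $\ell^a\leq61$ for $E_8(q)$.
\item[(ii)] $S$ is of Lie type over $\mathbb{F}_t$ with $t$ a power of $p$, and its untwisted rank is at most half that of $T$. Moreover, either $t\leq9$, or $S=\LL_3^\pm(16)$, or $S$ is $\LL_2(t)$, ${}^2B_2(t)$ or ${}^2G_2(t)$, with $t\leq776$ for $E_7(q)$ and $t\leq2624$ for $E_8(q)$.
\end{itemize}
\end{thm}

\begin{lem}\label{l:count}
The number of $A$-classes in $\M\setminus\mathcal{U}$ is at most the number $n(T)$ in Table~\ref{tab:bounds}.
\end{lem}

\begin{proof}
Add up the numbers of classes in the cited lists. The bounds for the large groups are deliberately generous. For $F_4(q)$ and $E_6^\pm(q)$ there are at most $3\omega+3$ classes of (possibly twisted) subfield subgroups, at most $50$ classes of positive-dimensional or exotic local type, and at most $35$ others. For $E_6(3)$ and ${}^2E_6(2)$ most rows of the tables do not apply, and at most $28$ classes remain.

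For $E_7(q)$ and $E_8(q)$ the lists are in \cite{CLSS,CST,LSS,LS03}. Under inner-diagonal automorphisms, $E_7(q)$ has $7$ classes of maximal parabolic subgroups, at most $30$ other classes of positive-dimensional type and $\omega$ classes of subfield subgroups. Each splits into at most two $T$-classes. For $E_8(q)$ the corresponding numbers are $8$, at most $50$, and $\omega$, and there are at most three further classes.
\end{proof}

\begin{table}[ht]
\caption{Bounds for class numbers and fixed point ratios}\label{tab:bounds}
\[
\begin{array}{lll}\hline
T & n(T) & b(T)\\ \hline
{}^2B_2(q) & 4+\omega & (q^2+1)/(q^{2/3}+1)\\
{}^2G_2(q),\ G_2(q) & 11+\omega & q^2-q+1\\
{}^3D_4(q) & 10+\omega & q^4-q^2+1\\
{}^2F_4(q)' & 14+\omega & q^4\\
F_4(q),\ E_6(q) & 100+3\omega\quad(28\text{ for }E_6(3)) & q^4-q^2+1\\
{}^2E_6(q),\ E_7(q) & 100+3\omega\quad(28\text{ for }{}^2E_6(2)) & q^6-q^3+1\\
E_8(q) & 100+3\omega & q^8(q^4-1)\\ \hline
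\end{array}
\]
\end{table}

\subsection{Probabilistic method}

For $z\in A$ and $H\leq A$, put $\fpr(z,A/H)=|z^A\cap H|/|z^A|$. We need the following bounds of Lawther, Liebeck and Seitz \cite[Theorem~1]{LLS}.

\begin{thm}\label{t:LLS}
Suppose $T\neq G_2(4),{}^2F_4(2)'$. Then $\fpr(z,A/H)\leq1/b(T)$ for all $H\in\M$ and all $1\neq z\in A$, where $b(T)$ is given in Table~\ref{tab:bounds}.
\end{thm}

The next lemma is the criterion of Guralnick and Kantor \cite{GK}.

\begin{lem}\label{l:GK}
Let $x\in Tg$, and suppose that $\fpr(z,A/H)\leq1/b$ for all $H\in\M(x)$ and all $1\neq z\in A$. If $2|\M(x)|<b$, then $u(A)\geq2$.
\end{lem}

\begin{proof}
If $\la z,x^h\ra\neq A$, then $z^{h^{-1}}$ lies in a member of $\M(x)$. For fixed $z\neq1$ and uniformly random $h\in A$, this has probability at most $|\M(x)|/b<1/2$. So any two nontrivial elements generate $A$ with a common conjugate of $x$.
\end{proof}

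We find $x$ by averaging.

\begin{lem}\label{l:avg}
Let $\Delta$ be a nonempty subset of $Tg$, and suppose that the members of $\M$ meeting $\Delta$ fall into at most $n$ conjugacy classes. Then some $x\in\Delta$ satisfies
\[
|\M(x)|\leq n|T|/|\Delta|.
\]
\end{lem}

\begin{proof}
Each $H\in\M$ has $|A:H|=|T:H\cap T|$ conjugates, and each conjugate meets $Tg$ in $|H\cap T|$ elements. So one class of subgroups contributes at most $|T|$ to $\sum_{x\in\Delta}|\M(x)|$.
\end{proof}

\section{Proof of Theorem~\ref{t:exc}: groups of rank at most six}\label{s:low}

In this section $T\neq E_7(q),E_8(q)$. Six groups have to be handled individually:
\begin{equation}\label{e:small}
G_2(3).2,\quad G_2(4).2,\quad {}^3D_4(2).3,\quad {}^2F_4(2),\quad F_4(2).2,\quad E_6(2).2 .
\end{equation}

\begin{prop}\label{p:generic}
If $A$ is not listed in \eqref{e:small}, then $u(A)\geq2$.
\end{prop}

\begin{proof}
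Lemma~\ref{l:avg} with $\Delta=Tg$ gives an element $x$ with $|\M(x)|\leq n(T)$. As $A\neq T$, the socle is not $G_2(5)$ or $F_4(3)$, and Table~\ref{tab:bounds} shows that $2n(T)<b(T)$. Now apply Theorem~\ref{t:LLS} and Lemma~\ref{l:GK}.
\end{proof}

In the next proof, the element orders for $G_2(3).2$, $G_2(4).2$, $F_4(2).2$ and $E_6(2).2$ are those chosen in \cite{BGH}, where the count for $F_4(2).2$ also appears.

\begin{prop}\label{p:small}
If $A$ is listed in \eqref{e:small}, then $u(A)\geq2$.
\end{prop}

\begin{proof}
We exhibit $x\in A\setminus T$ with $|\M(x)|\leq3$, taking maximal subgroups and centraliser orders from \cite{Atlas,KW,NW}. All fixed point ratios for the overgroups that occur are at most $1/7$. This follows from Theorem~\ref{t:LLS}, or from \cite{Atlas} when $T=G_2(4)$ or ${}^2F_4(2)'$. So Lemma~\ref{l:GK} will apply.

For $T=G_2(3)$, ${}^3D_4(2)$, $F_4(2)$, $E_6(2)$, the group $A$ has a maximal subgroup $\la s\ra\times K$, where $s\notin T$ has prime order and $K=\LL_2(8){:}3$, $G_2(2)$, ${}^2F_4(2)$, $F_4(2)$, respectively. Take $x=sv$, where $v\in K$ has order $9$, $7$, $13$, $13$, respectively. The centraliser in $K$ of any element of this order has order prime to $|s|$. Hence $s$ is central in any conjugate of $\la s\ra\times K$ containing $x$, and there is only one such conjugate. We count the other overgroups.

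\smallskip\noindent\emph{$T=G_2(3)$.} The only other members of $\M$ with elements of order $9$ are the normalisers of Borel subgroups. The element $v$ is regular unipotent, so it lies in just one of them.

\smallskip\noindent\emph{$T={}^3D_4(2)$.} Here $Q=C_T(v)\cong7^2$ is a Sylow $7$-subgroup. As $v$ centralises no involution, any other overgroup of $x$ is either $N_A(Q)$ or of the form $N_A(Q_1)\cong(7{:}3\times\LL_2(7)){:}2$, where $Q_1\neq\la v\ra$ is an $x$-invariant subgroup of order $7$ in $Q$. Since $x$ acts on $Q$ with order $3$ and fixes $v$, there is only one choice for $Q_1$.

\smallskip\noindent\emph{$T=F_4(2)$.} The other members of $\M$ of order divisible by $13$ form one class of groups $H\cong\LL_4(3){:}2^2$. By Sylow's theorem, $v$ lies in $|N_A(\la v\ra):N_H(\la v\ra)|=312/156=2$ of them.

\smallskip\noindent\emph{$T=E_6(2)$.} The other members of $\M$ of order divisible by $13$ have shape $({}^3D_4(2)\times D_{14}){:}3$. One that contains $v$ is the normaliser of a subgroup of order $7$ in $C_T(v)\cong C_{91}$, so it is unique.

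\smallskip
Two groups remain.

\smallskip\noindent\emph{$T={}^2F_4(2)'$.} Take $x$ of order $20$, so $x\notin T$ and $C_A(x)=\la x\ra$. A member of $\M(x)$ is either a parabolic subgroup centralising an involution, or a Sylow $5$-normaliser $5^2{:}4\Sym_4$. The former must be $C_A(x^{10})$. The latter is also unique, since $C_A(x^4)$ has order $100$ and so has a unique Sylow $5$-subgroup.

\smallskip\noindent\emph{$T=G_2(4)$.} There are three classes of elements of order $24$ in $A$, all outside $T$, but only two in $\mathrm{J}_2{:}2$. Choose $x$ of order $24$ in no conjugate of $\mathrm{J}_2{:}2$. The other members of $\M$ with elements of order $24$ are parabolic or of shape $3.\LL_3(4).2^2$. In a group of the latter shape, an element of order $3$ that commutes with one of order $8$ generates the normal subgroup of order $3$. So the only overgroup of this shape is $N_A(\la x^8\ra)$.

Now $x^6$ is regular unipotent in $C_T(x^8)=\mathrm{SL}_3(4)$. Thus $x^2$ lies in exactly $|W(G_2):W(A_2)|=2$ Borel subgroups, where $W$ denotes the Weyl group. These two are adjacent, so $x^2$ lies in three maximal parabolic subgroups. An element of $A\setminus T$ normalising a Borel subgroup $B$ inverts $B/O_2(B)\cong3^2$, whereas $x$ centralises $x^8$. Hence $x$ interchanges the two Borel subgroups, and it normalises only one of the three parabolic subgroups.
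\end{proof}

\section{Proof of Theorem~\ref{t:exc}: $T=E_7(q)$ and $E_8(q)$}\label{s:high}

Let $\bar G$ be the ambient simple algebraic group of adjoint type, and let $K$ be the group of inner-diagonal automorphisms of $T$, so $|K:T|\leq2$. After changing the generator of $A/T$, we may assume that $g\in KF$, where $F$ is the standard $q_0$-power Frobenius map and $q=q_0^e$ with $e\geq1$.

Put $d=14$ for $E_7(q)$ and $d=30$ for $E_8(q)$. (Tori of order $\Phi_{30}$ are also used for $E_8$ in \cite{Weigel} and \cite{BGH}.) We claim that there is a prime $\ell$ such that $q_0$ has order $d$ modulo $\ell$, and such that the $\ell$-part $m$ of $\Phi_d(q_0)$ satisfies
\begin{equation}\label{e:m}
m>37\ \text{ if } d=14,\qquad m>61\ \text{ if } d=30 .
\end{equation}
Otherwise $\Phi_{14}(q_0)$ would divide $7\cdot29$, or $\Phi_{30}(q_0)$ would divide $31\cdot61$. But these numbers are $43$ and $331$ for $q_0=2$, and at least $547$ and $8401$ for $q_0\geq3$. Fix such a prime $\ell$, note that $\ell\geq29$, and put
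\[
\Delta=\{x\in Tg: m\text{ divides }|x|\}.
\]

\begin{lem}\label{l:dense}
We have $|\Delta|\geq|T|/(d+1)$.
\end{lem}

\begin{proof}
A Sylow $\ell$-subgroup $P$ of $\bar G_F$ is cyclic of order $m$, and $\bar R=C_{\bar G}(P)$ is an $F$-stable maximal torus, corresponding to a self-centralising element of order $d$ in the Weyl group (see \cite[Section~25]{MT}). The group $N_{\bar G}(P)/\bar R$ embeds in $\Aut(P)$, so it is centralised by $F$. Hence $|N_T(P):C_T(P)|\leq d$.

Put $R=\bar R\cap K$. Since $K=TR$, the elements $t\in R$ with $tF\in Tg$ form a coset of $R\cap T=C_T(P)$. In $\Aut(T)$ we have $(tF)^e=\nu(t)$, where $\nu\colon R\to\bar R_F$ is the norm homomorphism, which is surjective by Lang's theorem. As $|R:R\cap T|\leq2$, the $\ell$-part of $\nu(t)$ is uniformly distributed in $P$ when $t$ runs over this coset.

So there are at least $(1-1/\ell)|C_T(P)|$ elements $x\in Tg$ for which $P$ is the Sylow $\ell$-subgroup of $\la x^e\ra$. Distinct $T$-conjugates of $P$ give disjoint sets of such elements. Therefore
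\[
|\Delta|\geq\Bigl(1-\frac1\ell\Bigr)\frac{|T|}{d}\geq\frac{|T|}{d+1}.\qedhere
\]
\end{proof}

\begin{lem}\label{l:avoid}
No member of $\mathcal{U}$ meets $\Delta$.
\end{lem}

\begin{proof}
Suppose that $x\in\Delta$ lies in $H\in\mathcal{U}$, and let $S\leq T$ be the socle of $H$. For the groups in Theorem~\ref{t:LS}, the prime $\ell$ does not divide $|\Out(S)|$. So $x$ has a power $y\in S$ of order $m$. By \eqref{e:m}, we are in case (ii) of that theorem.

Write $t=p^j$ and let $c$ be the order of $t$ modulo $\ell$. The order of $p$ modulo $\ell$ is a multiple of $d$, so $d$ divides $jc$. The bound on the rank of $S$ gives $c\leq6$ if $d=14$, and $c\in\{1,\dots,6,8,10,12\}$ if $d=30$. Together with the bounds on $t$ and \eqref{e:m}, this leaves four possibilities, each with $m=\ell$:
\[
\begin{array}{lcccc}\hline
S & \LL_2(2^7) & {}^2B_2(2^7) & \UU_5(8) & {}^2G_2(3^5)\\
\ell & 43 & 113 & 331 & 271\\
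|N_S(\la y\ra):C_S(y)| & 2 & 4 & 5 & 6\\
|\Out(S)| & 7 & 7 & 6 & 5\\ \hline
\end{array}
\]
In each case a field automorphism sends $y$ to a conjugate of $y^p$, and the order of $p$ modulo $\ell$ is the product of the last two entries in the column. It follows that $C_{\Aut(S)}(y)\leq S$. But then $x\in S\leq T$, contrary to $A\neq T$.
\end{proof}

\begin{prop}\label{p:high}
If $T=E_7(q)$ or $E_8(q)$, then $u(A)\geq2$.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:count}, \ref{l:avg}, \ref{l:dense} and~\ref{l:avoid}, some $x\in\Delta$ satisfies $|\M(x)|\leq(d+1)\,n(T)$. If $q\geq4$, then $2(d+1)\,n(T)<b(T)$, so Theorem~\ref{t:LLS} and Lemma~\ref{l:GK} apply.

As $A\neq T$, the only other case is $A=E_7(3).2$, where $\ell=547$. Only two classes in $\M\setminus\mathcal{U}$ have order divisible by $547$, namely those of types $\UU_8(3)$ and $\LL_2(3^7)$. So Lemma~\ref{l:avg} gives an element $x$ with $|\M(x)|\leq30$, while $b(T)=703$.
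\end{proof}

Propositions~\ref{p:generic}, \ref{p:small} and~\ref{p:high} prove Theorem~\ref{t:exc}, and with it Theorem~\ref{t:main}.

\end{document}
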